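# Limiting Spectra of Transfer Operators Twisted by Haar Unitary Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_1,\dots,A_d$ be trace class operators and let $U_1,\dots,U_d$ be independent Haar unitary $n\times n$ matrices. We prove that the non-zero eigenvalues of $\sum_jA_j\otimes U_j$ have a limiting distribution, and that the limit is absolutely continuous apart from countably many circles. Such circles can occur. This settles, for Haar unitary twists, a problem of Naud on randomly twisted transfer operators. We also obtain a limit law for the zeros of randomly twisted Selberg zeta functions of Schottky groups.

## 1 Introduction

Let $\Omega\subset\mathbb C$ be a bounded, simply connected domain with $C^2$ boundary. Let $\gamma_1,\dots,\gamma_d:\Omega\to\Omega$ be holomorphic maps with relatively compact images, and let $\beta$ be holomorphic in $\Omega$. Unitary $n\times n$ matrices $U_1,\dots,U_d$ define a twisted transfer operator
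$$
\mathcal L_nf(z)=\sum_{j=1}^d e^{\beta(\gamma_jz)}\,U_jf(\gamma_jz)\tag{1.1}
$$
on the Bergman space of $\mathbb C^n$-valued functions. It has the form $\sum_jA_j\otimes U_j$ with $A_j$ of trace class.

Naud [Na, Conjecture 1.2] conjectured that, for $d\ge2$ independent uniform permutation matrices, the expected eigenvalue counting measure of $\mathcal L_n$, divided by $n$, converges on $\mathbb C\setminus\{0\}$ to an absolutely continuous measure. He raised the same problem for Haar unitaries, and pointed out that a new approach is needed to reach infinite dimensional operators. His own limit theorem concerns the singular values of $\mathcal L_n$.

The closest earlier results on eigenvalues have scalar or finite dimensional coefficients. They are the single ring theorem [GKZ, RV], the theorem of Basak and Dembo [BD] on $U_1+\dots+U_d$, its analogue for regular digraphs due to He and Huang [HH], and the results on polynomials in Ginibre, i.i.d. and GUE matrices in [CGH, Ha1, Ha2, CKMYZ]. Approximating the $A_j$ by matrices does not reduce the problem to finite dimensions, since the spectra of large non-normal matrices are unstable under small perturbations.

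In this paper we solve the problem for Haar unitaries and arbitrary trace class coefficients. The limit exists, and its only singular part consists of uniform measures on circles. An example shows that these circles cannot be excluded, for Haar unitaries or for permutations. We do not prove convergence for permutation matrices, and that part of Naud's conjecture remains open.

Throughout, $\mathcal H$ is a separable Hilbert space and $S_1$ is the trace class. We let $\lambda$ be the left regular representation of the free group $\mathbb F_d=\langle x_1,\dots,x_d\rangle$ and put $u_j=\lambda(x_j)$. The algebra $\mathcal N=B(\mathcal H)\bar\otimes L(\mathbb F_d)$ carries the trace $\operatorname{Tr}\otimes\tau$. For $Y\in\mathcal N$ with $Y-1\in L^1(\mathcal N)$, the Fuglede–Kadison determinant is given by
$$
\log\Delta(Y)=(\operatorname{Tr}\otimes\tau)(\log|Y|).
$$
It is multiplicative, it factors over the diagonal blocks of a block triangular operator, and $\log\Delta$ is subharmonic along holomorphic families [Br].

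In Section 2 we show that an approximate null vector of an irreducible linear pencil cannot avoid any direction of the coefficient space $\mathcal H$. In Section 3 we use this to bound the number of small singular values after a small Gaussian perturbation of the $U_j$.

In Section 4 we remove the perturbation by a subharmonicity argument. We obtain
$$
\frac1n\log\Big|\det\Big(1-\sum_j(A_j\otimes U_j+A_{-j}\otimes U_j^*)\Big)\Big|\longrightarrow\log\Delta\Big(1-\sum_j(A_j\otimes u_j+A_{-j}\otimes u_j^*)\Big)
$$
in probability, whenever $A_{\pm j}\in S_1$ and $1-\sum_j(A_j+A_{-j})$ is invertible. It follows that the zeros of holomorphic families of such determinants equidistribute.

In Section 5 we study the limiting eigenvalue distribution $\nu$ of $\sum_jA_j\otimes U_j$. It is the rotation invariant measure determined by
$$
\nu\{|z|>e^{-t}\}=\varphi'(t-),\qquad \varphi(t)=\log\Delta\Big(1-e^t\sum_jA_j\otimes u_j\Big).\tag{1.2}
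$$
We prove that $\varphi''$ has no singular continuous part. Section 6 contains the applications to (1.1) and to Selberg zeta functions.

## 2 Approximate null vectors of a linear pencil

**2.1 Definition.** A *pencil* is a tuple $C=(C_1,\dots,C_d)$ in $B(\mathcal H)$ such that
$$
\sum_jC_j=1,\qquad C_iC_j\in S_1\quad(i\ne j).
$$
It is *standard* if there are orthogonal projections $E_j$ with sum $1$ and $C_j-E_j\in S_1$. A tuple of operators is *irreducible* if it has no non-trivial common closed invariant subspace.

For invertible operators $Z_1,\dots,Z_d$ we put
$$
X(Z)=\sum_jC_j\otimes Z_j,\qquad X^\sharp(Z)=\sum_jC_j\otimes Z_j^{-1}.
$$
Then
$$
X^\sharp(Z)X(Z)=1+\sum_{i\ne j}C_iC_j\otimes(Z_i^{-1}Z_j-1).\tag{2.1}
$$

**2.2 Lemma.** *Every pencil is similar to a standard pencil.*

*Proof.* Modulo $S_1$, the $C_j$ are mutually annihilating idempotents. Put $T=\sum_jjC_j$. Then $p(T)\equiv\sum_jp(j)C_j$ for every polynomial $p$. In particular $q(T)\in S_1$ for $q(z)=\prod_j(z-j)$, so $T$ has countable spectrum.

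Cut the plane along vertical lines that miss this spectrum and separate the points $1,\dots,d$. Let $\chi_j$ be the indicator function of the piece containing $j$, and let $\ell_j$ be a polynomial with $\ell_j(i)=\delta_{ij}$. The function $(\chi_j-\ell_j)/q$ is holomorphic near the spectrum. Hence $E_j:=\chi_j(T)\equiv\ell_j(T)\equiv C_j$. The $E_j$ are orthogonal projections for the equivalent inner product $\sum_j\langle E_j\xi,E_j\xi'\rangle$. ∎

The next lemma is a form of Ringrose's triangularization argument [Ri].

**2.3 Lemma.** *Let $\mathcal A\subset B(\mathcal H)$, let $T_1,\dots,T_m\in S_1$, and let $\kappa>0$. There is a finite chain $0=\mathcal H_0\subset\dots\subset\mathcal H_\ell=\mathcal H$ of closed $\mathcal A$-invariant subspaces with the following property. On each $\mathcal H_k\ominus\mathcal H_{k-1}$, either the compression of $\mathcal A$ is irreducible, or the compressions of all the $T_i$ have norm at most $\kappa$.*

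*Proof.* Take a maximal chain of invariant projections and an injective $T\in S_1$ with $T\ge\sum_iT_i^*T_i$. The chain is closed under suprema and infima. Thus $P\mapsto\operatorname{Tr}(TP)$ identifies it with a compact subset of $\mathbb R$.

Choose finitely many points of this set, including its end points, so that consecutive ones either differ by at most $\kappa^2$ or bound a gap of the set. In the first case the compressions of the $T_i$ have norm at most $\kappa$. In the second case maximality gives irreducibility. ∎

Compression to $\mathcal H_k\ominus\mathcal H_{k-1}$ is multiplicative on the algebra generated by $\mathcal A$, so it takes pencils to pencils.

We regard a vector $v\in\mathcal H\otimes\mathcal K$ as a Hilbert–Schmidt operator $\overline{\mathcal K}\to\mathcal H$ and write $\rho_v=vv^*$. The *support* of $v$ is the closure of the range of $\rho_v$. A unitary representation $\pi$ of $\mathbb F_d$ is *tempered* if it extends to $C_r^*(\mathbb F_d)$.

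The following theorem is the main tool of the paper. Its proof combines a norm estimate of the kind used by Powers [Po] and Haagerup [H] with a dimension count in the spirit of Linnell [Li].

**2.4 Theorem.** *Let $C$ be a pencil, let $\pi$ be tempered, and suppose that $X(\pi(x_1),\dots,\pi(x_d))v=0$. Then the support of $v$ is invariant under every $C_j$.*

*Proof.* Let $\mathcal V$ be the support and let $\mathcal W$ be the closed span of the spaces $C_j\mathcal V$. Since $\sum_jC_j=1$, we have $\mathcal V\subset\mathcal W$.

*Step 1: $X(u)$ maps $\mathcal V\otimes\ell^2(\mathbb F_d)$ onto a dense subspace of $\mathcal W\otimes\ell^2(\mathbb F_d)$.*

Let $g\in\ell^2(\mathbb F_d;\mathcal W)$ be orthogonal to the image. This means that
$$
\sum_jC_j^*g(x_jw)\in\mathcal V^\perp,\qquad w\in\mathbb F_d.\tag{2.2}
$$
For $\xi\in\mathcal H$ put $V\xi=(\xi^*\otimes1)v$. Then $\ker V=\mathcal V^\perp$, and $\sum_j\pi(x_j)V(C_j^*\xi)=0$ for all $\xi$. The vectors
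$$
J(w,j)=\pi(w^{-1})V\big(C_j^*g(x_jw)\big)
$$
therefore satisfy two conservation laws:
$$
\sum_jJ(w,j)=0,\qquad\sum_jJ(x_j^{-1}w,j)=0.\tag{2.3}
$$

Fix $\ell\ge1$, and let $W_j$ be the set of reduced words $w=x_{i_\ell}^{-1}x_{j_\ell}\cdots x_{i_1}^{-1}x_{j_1}$ with $j_1=j$. For such a word put $h_w=C_{i_\ell}^*g(x_{i_\ell}w)$. Applying the two identities (2.3) alternately, we find
$$
J(e,j)=-\sum_{w\in W_j}J(w,i_\ell)=-\pi(a_j)v,\qquad\text{where } a_j=\sum_{w\in W_j}h_w^*\otimes w^{-1}.
$$
The words $x_{i_\ell}w$ have length $2\ell-1$, and each occurs at most $d$ times. As $g$ is square summable,
$$
\epsilon_\ell^2:=\sum_j\sum_{w\in W_j}\|h_w\|^2\longrightarrow0\qquad(\ell\to\infty).
$$

In $\ell^2(\mathbb F_d)$, let $p_j$ project onto the words beginning with $x_j^{-1}$, and let $q_w$ project onto the words beginning with $w$. For $w\in W_j$,
$$
(1-p_j)\lambda(w^{-1})=(1-p_j)\lambda(w^{-1})q_w .
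$$
The $q_w$ are mutually orthogonal, so the Cauchy–Schwarz inequality gives $\|(1-p_j)\lambda(a_j)\|\le\epsilon_\ell$. Consequently $\|p_j\lambda(a_i)\|\le\epsilon_\ell$ for $i\ne j$. With $a=\sum_ia_i$, we get $\|\lambda(a_j)f\|\le\|\lambda(a)f\|+d\epsilon_\ell\|f\|$ for all $f$. Hence
$$
a_j^*a_j\le2a^*a+2d^2\epsilon_\ell^2 .
$$
This is an inequality between finite matrices over $C_r^*(\mathbb F_d)$, so it holds in $\pi$.

By (2.3), $\pi(a)v=0$. Letting $\ell\to\infty$, we obtain $J(e,j)=0$, that is, $C_j^*g(x_j)\in\mathcal V^\perp$. Condition (2.2) is preserved by right translation of $g$. Thus $C_j^*g(w)\in\mathcal V^\perp$ for all $j$ and $w$, and so $g=0$.

*Step 2: $\mathcal W=\mathcal V$.*

Write $u_j=e^{ib_j}$ with $b_j\in L(\mathbb F_d)$ self-adjoint. For $0\le t\le1$ let
$$
T_t:\mathcal V\otimes\ell^2(\mathbb F_d)\to\mathcal W\otimes\ell^2(\mathbb F_d)
$$
be the restriction of $X(e^{itb_1},\dots,e^{itb_d})$. We work modulo the closed ideal of $\mathcal N$ generated by the projections of finite trace.

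In this quotient every $T_t$ is left invertible, by (2.1). Its range projection therefore depends continuously on $t$. By Step 1 and polar decomposition, the range projection at $t=1$ is the class of the projection onto $\mathcal W\otimes\ell^2(\mathbb F_d)$. By continuity the same holds for all $t$.

Thus all $T_t$ are Fredholm in the sense of Breuer, and their index is constant [Bre]. The index of $T_1$ is non-negative by Step 1. On the other hand $T_0$ is the inclusion, which has index $-\dim(\mathcal W\ominus\mathcal V)$. ∎

**2.5 Corollary.** *Let $C$ be an irreducible pencil. Let $U^{(m)}$ be $d$-tuples of unitaries on Hilbert spaces $\mathcal K_m$ such that*
$$
\limsup_m\|p(U^{(m)})\|\le\|p(u)\|,\qquad p\in\mathbb C\mathbb F_d .
$$
*Let $v_m$ be unit vectors with $X(U^{(m)})v_m\to0$. Then $(\rho_{v_m})$ is relatively compact in $S_1$, and all its limit points are injective. The same holds if $X(U^{(m)})^*v_m\to0$.*

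*Proof.* Let $F_k\uparrow1$ be finite rank projections on $\mathcal H$. By (2.1),
$$
\limsup_m\|((1-F_k)\otimes1)v_m\|\le2\sum_{i\ne j}\|(1-F_k)C_iC_j\|,
$$
and the right side tends to $0$ as $k\to\infty$. This proves relative compactness.

It also shows that along any free ultrafilter the $v_m$ define a unit vector $v\in\mathcal H\otimes\mathcal K$ with $\rho_v=\lim\rho_{v_m}$, where $\mathcal K$ is the ultraproduct of the $\mathcal K_m$. The representation on $\mathcal K$ is tempered, and $v$ is a null vector of the pencil. By Theorem 2.4 its support is $\mathcal H$.

For the last assertion, use the pencil $(C_j^*)$ and the automorphism $x_j\mapsto x_j^{-1}$ of $\mathbb F_d$. ∎

**2.6 Corollary.** *Let $C$ be an irreducible pencil. There are $c>0$ and sets $\mathcal G_n\subset U(n)^d$, of Haar measure tending to $1$, such that for $U\in\mathcal G_n$ and all unit vectors $v,w$,*
$$
\|X(U)v\|\le c\ \text{ and }\ \|X(U)^*w\|\le c\quad\Longrightarrow\quad\|w^*v\|_2^2=\operatorname{Tr}(\rho_v\rho_w)\ge c .
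$$

*Proof.* Enumerate the elements $p_1,p_2,\dots$ of $\mathbb Q(i)\mathbb F_d$. Call $U$ $m$-good if $\|p_k(U)\|\le\|p_k(u)\|+1/m$ for all $k\le m$.

For some $m$, the implication holds with $c=1/m$ for all $m$-good tuples of any size. Otherwise Corollary 2.5 would give two injective positive trace class operators whose product has trace zero.

Collins and Male [CM] proved that $\|p(U)\|\to\|p(u)\|$ almost surely for independent Haar unitaries and every $p$. Hence the measure of the set of $m$-good tuples tends to $1$. ∎

## 3 Small singular values of a perturbed pencil

For $Y\in1+S_1$ and $\eta>0$ put
$$
\Psi_\eta(Y)=\operatorname{Tr}\log\frac{Y^*Y+\eta^2}{1+\eta^2}.
$$
If $Y$ depends holomorphically on a complex variable, with derivative $Y'$, then
$$
\partial\Psi_\eta=\operatorname{Tr}\big((Y^*Y+\eta^2)^{-1}Y^*Y'\big),\tag{3.1}
$$
$$
\partial\bar\partial\Psi_\eta=\eta^2\operatorname{Tr}\big((Y^*Y+\eta^2)^{-1}Y'^*(YY^*+\eta^2)^{-1}Y'\big)\ge0.\tag{3.2}
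$$
This is the computation in Haagerup and Schultz [HS, Lemma 2.8], who attribute that lemma to Larsen. Formula (3.2) follows by differentiating (3.1) and using $1-Y(Y^*Y+\eta^2)^{-1}Y^*=\eta^2(YY^*+\eta^2)^{-1}$. The definition and both formulas apply equally to $\operatorname{Tr}\otimes\tau$.

Let $N(T,s)$ denote the rank of $1_{[0,s)}(|T|)$. It is the least codimension of a subspace on which $\|Tv\|\ge s\|v\|$.

Let $G_j=n^{-1/2}g_j$, where the $n\times n$ matrices $g_1,\dots,g_d$ have independent standard complex Gaussian entries. We write $\mathbb E_G$ for expectation conditioned on $\max_j\|G_j\|\le3$, an event whose probability tends to $1$. The use of Gaussian noise to regularize determinants goes back to Śniady [Śn]. Here the noise acts only on the second tensor factor.

**3.1 Proposition.** *Let $C$ be a pencil. There are $\alpha,s_0\in(0,1)$, $\varepsilon_0\in(0,\frac18)$, $M<\infty$, and sets $\mathcal G_n\subset U(n)^d$ of measure tending to $1$, with the following property. For $U\in\mathcal G_n$, $0<\varepsilon\le\varepsilon_0$ and $Z_j=U_j(1+\varepsilon G_j)$,*
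$$
\mathbb E_G\,N(X(Z),s)\le M\varepsilon^{-1}ns^\alpha,\qquad 0<s\le s_0 .
$$

*Proof.* Below, $M$ denotes constants depending only on $C$, and $n$ is large.

Suppose first that $C$ is irreducible. A similarity changes $s$ only by a constant factor, so by Lemma 2.2 we may take $C$ standard. Let $c$ and $\mathcal G_n$ be as in Corollary 2.6, and put
$$
\Pi(Z)=\sum_jE_j\otimes Z_j,\qquad Y(Z)=\Pi(Z)^{-1}X(Z)=1+\sum_{i,j}E_i(C_j-E_j)\otimes Z_i^{-1}Z_j.\tag{3.3}
$$
Consider $\Psi=\Psi_s(Y(Z))$ as a function of $g\in\mathbb C^{dn^2}$ in the region $\max_j\|G_j\|\le4$. There $\|\Pi^{\pm1}\|\le2$.

An $n\times n$ matrix $h$ satisfies $\|h\|_1\le\sqrt n\,\|h\|_2$. Hence the derivative of $Y$ in any unit direction has trace norm at most $M$, and (3.1) gives
$$
|\nabla\Psi|\le M/s.\tag{3.4}
$$

Next we bound the Laplacian from below. Put $N=N(Y,s)$. Since $Y$ has index zero, there are orthonormal eigenvectors $v_1,\dots,v_N$ of $Y^*Y$ and $w_1,\dots,w_N$ of $YY^*$ with eigenvalues below $s^2$. Fix $a$ and $b$, and put
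$$
v=v_a,\qquad w=(\Pi^{-1})^*w_b,\qquad v^{(j)}=(C_j\otimes1)v-(E_j\otimes1)Yv .
$$
Let $Y_{jkl}$ be the derivative of $Y$ with respect to the $(k,l)$ entry of $g_j$. Then
$$
Y_{jkl}\,v=\varepsilon n^{-1/2}\,\Pi^{-1}(1\otimes U_je_{kl})v^{(j)} .
$$
Since $\sum_jv^{(j)}=v-Yv$, it follows that
$$
\sum_{j,k,l}|\langle Y_{jkl}v_a,w_b\rangle|^2=\frac{\varepsilon^2}n\sum_j\|w^*v^{(j)}\|_2^2\ge\frac{\varepsilon^2}{dn}\|w^*(v-Yv)\|_2^2 .
$$
We have $\frac12\le\|w\|\le2$, and both $\|X(U)v\|$ and $\|X(U)^*w\|$ are at most $2s+M\varepsilon$. For small $s_0$ and $\varepsilon_0$, Corollary 2.6 gives $\|w^*v\|_2\ge\sqrt c/2$, while $\|w^*Yv\|_2\le2s\le\sqrt c/4$. Summing over $a,b$ and using (3.2), we get
$$
\nabla^2\Psi\ge\frac{\varepsilon^2N^2}{Mns^2}.\tag{3.5}
$$

Let $p$ be the Gaussian density. Let $\chi$ be the function of $\max_j\|G_j\|$ that equals $1$ on $[0,3]$, equals $0$ on $[4,\infty)$, and is linear in between. On the support of $\chi$ we have $|g|\le Mn$, and so $|\nabla(\chi p)|\le Mnp$. Integration by parts and (3.4) give
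$$
\int\chi p\,\nabla^2\Psi\le Mn/s .
$$
Together with (3.5), this yields $\mathbb E_GN^2\le M\varepsilon^{-2}n^2s$. Since $N(X(Z),s/2)\le N(Y,s)$, the proposition holds for irreducible pencils with $\alpha=\frac12$.

For a general pencil, apply Lemma 2.3 to the operators $C_iC_j$, $i\neq j$. Then $X(Z)$ is block triangular, with diagonal blocks $X_1(Z),\dots,X_\ell(Z)$. Each block comes from an irreducible pencil or from a pencil with $\sum_{i\ne j}\|C_iC_j\|\le\frac18$. By (2.1), the blocks of the second kind are uniformly bounded below.

Choose for each $k$ a subspace on which $X_k(Z)$ is bounded below by $s$. Back substitution shows that $X(Z)$ is bounded below by $s^\ell/M$ on their direct sum. Thus
$$
N(X(Z),s^\ell/M)\le\sum_kN(X_k(Z),s).
$$
Intersecting the finitely many sets $\mathcal G_n$, we obtain the proposition with $\alpha=1/(2\ell)$. ∎

## 4 Convergence of determinants and zeros

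We now pass from $Z$ back to $U$. The idea of comparing unitary perturbations with complex ones appears, in a different form, in [RV].

**4.1 Proposition.** *Let $C$ be a standard pencil, define $Y$ by (3.3), and let $U$ be Haar distributed in $U(n)^d$. Then $\Delta(Y(u))>0$, and*
$$
\frac1n\log|\det Y(U)|\longrightarrow\log\Delta(Y(u))\quad\text{in probability.}
$$

*Proof.* Put
$$
f_n(Z)=\frac1n\log|\det Y(Z)|,\qquad\psi_{n,\eta}(Z)=\frac1{2n}\Psi_\eta(Y(Z)),
$$
and let $\ell=\log\Delta(Y(u))$ and $\ell_\eta=\frac12\Psi_\eta(Y(u))$. Then $\ell_\eta\to\ell$ as $\eta\to0$.

For fixed $\eta$, the variables $\psi_{n,\eta}(U)$ are uniformly bounded and converge in probability to $\ell_\eta$. If the $C_j-E_j$ have finite rank, this is Voiculescu's asymptotic freeness of Haar unitaries [Vo]. The general case follows because $\Psi_\eta$ is Lipschitz in trace norm, by (3.1).

If $s_k$ are the singular values of $Y(Z)$, then
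$$
\psi_{n,\eta}(Z)-f_n(Z)=\frac1{2n}\sum_k\log\frac{1+\eta^2s_k^{-2}}{1+\eta^2}.\tag{4.1}
$$
The $k$th term is non-negative when $s_k\le1$, and its modulus is at most $\eta^2s_k^{-2}|s_k^2-1|$. Moreover $\sum_k|s_k^2-1|=O(n)$ when the $Z_j^{\pm1}$ are bounded. In particular $f_n(U)\le\psi_{n,\eta}(U)+O(\eta^2)$, and hence
$$
\mathbb E\,(f_n(U)-b)^+\longrightarrow0\qquad\text{for every real }b>\ell.\tag{4.2}
$$

Fix $\varepsilon\le\varepsilon_0$, let $Z$ be as in Proposition 3.1, and put $h_n(U)=\mathbb E_Gf_n(Z)$. The conditioned law of $G$ is invariant under multiplication by scalars of modulus one. By (3.2) and the sub-mean value inequality,
$$
\mathbb E_G\,\psi_{n,\eta}(Z)\ge\psi_{n,\eta}(U).
$$
Let $U\in\mathcal G_n$. Since $N(Y,s)\le N(X,2s)$, the expected contribution to (4.1) of the singular values below $s_0/2$ is at most
$$
M\varepsilon^{-1}\int_0^\infty\frac{\eta^2\,s^\alpha}{s(s^2+\eta^2)}\,ds=O(\varepsilon^{-1}\eta^\alpha).
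$$
The other singular values contribute $O(\eta^2)$. Therefore
$$
h_n(U)\ge\psi_{n,\eta}(U)-O(\varepsilon^{-1}\eta^\alpha),\qquad U\in\mathcal G_n.\tag{4.3}
$$

Write the polar decomposition as $1+\varepsilon G_j=W_je^{H_j}$. Then $\|H_j\|\le\delta:=6\varepsilon$. The function
$$
\zeta\longmapsto f_n\big((U_jW_je^{\zeta H_j/\delta})_j\big)
$$
is subharmonic or identically $-\infty$. On the strip $0\le\operatorname{Re}\zeta\le1$ it is bounded above by a constant $M_1$ depending only on $C$, because $\log|\det Y|\le\|Y-1\|_1$.

Seen from $\zeta=\delta$, the left edge of the strip has harmonic measure $1-\delta$. Choose an independent point $it$ on that edge according to normalized harmonic measure, and put $U_j'=U_jW_je^{itH_j/\delta}$. Then $U'$ is Haar distributed, and
$$
h_n(U)\le(1-\delta)\,\mathbb E[f_n(U')\mid U]+\delta M_1.\tag{4.4}
$$

By (4.3) with $\eta$ fixed, $h_n(U)$ is bounded below in probability. Hence (4.2) and (4.4) force $\ell>-\infty$, and (4.2) then holds for $b=\ell$ as well. Letting first $n\to\infty$ and then $\eta\to0$ in (4.3), we get $h_n(U)\ge\ell-o(1)$ in probability. Now (4.2) and (4.4) give
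$$
\mathbb E\big[(\ell-f_n(U'))^+\mid U\big]\le\frac{\delta(M_1-\ell)}{1-\delta}+o(1)\quad\text{in probability.}
$$
Since $U'$ and $U$ have the same law,
$$
\limsup_n\ \mathbb E\min\{1,(\ell-f_n(U))^+\}\le\frac{\delta(M_1-\ell)}{1-\delta}.
$$
Finally let $\varepsilon\to0$. ∎

Let $I=\{\pm1,\dots,\pm r\}$ and use the convention $U_{-j}=U_j^*$.

**4.2 Theorem.** *Let $A_a\in S_1$ for $a\in I$, and put $K(U)=\sum_{a\in I}A_a\otimes U_a$. Suppose that $1-\sum_aA_a$ is invertible. For independent Haar unitaries $U_1,\dots,U_r$,*
$$
\frac1n\log|\det(1-K(U))|\longrightarrow\log\Delta(1-K(u))>-\infty\quad\text{in probability.}
$$

*Proof.* On $\mathcal H^I$, let $e_a$ be the coordinate projections and let $S$ be the trace class operator with entries $S_{ab}=A_b$. Put $\widetilde K(U)=\sum_aSe_a\otimes U_a$. This operator maps into the diagonal subspace and acts there as $K(U)$. So $1-\widetilde K$ is block triangular with diagonal blocks $1-K$ and $1$. In particular $1-S$ is invertible.

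Let $d=r+1$ and write $U_j=V_jV_d^*$ with $V$ Haar distributed in $U(n)^d$. Put $E_j=e_{-j}$ for $j\le r$, and $E_d=\sum_{j\le r}e_j$. Then
$$
(1-\widetilde K(U))\Pi(V)=\Pi(V)-\sum_{j\le r}Se_j\otimes V_j-\sum_{j\le r}Se_{-j}\otimes V_d .
$$
The coefficients on the right add up to $1-S$. Multiplying on the left by $(1-S)^{-1}$ gives a standard pencil, for which
$$
Y(V)=\Pi(V)^{-1}\big((1-S)^{-1}\otimes1\big)(1-\widetilde K(U))\Pi(V).
$$
Thus $|\det Y(V)|=|\det(1-S)|^{-n}|\det(1-K(U))|$, and the corresponding identity holds for $\Delta$. Apply Proposition 4.1. ∎

**4.3 Theorem.** *Let $D\subset\mathbb C$ be a domain and let $A_a:D\to S_1$ be holomorphic. Suppose that $1-\sum_aA_a(s)$ is invertible for some $s$, and put $K_s(U)=\sum_aA_a(s)\otimes U_a$. Then, with zeros counted by multiplicity,*
$$
\frac1n\sum_{\det(1-K_s(U))=0}\delta_s\ \longrightarrow\ \frac1{2\pi}\nabla^2\log\Delta(1-K_s(u))
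$$
*vaguely on $D$, in probability.*

*Proof.* The functions $\frac1n\log|\det(1-K_s(U))|$ are subharmonic and locally uniformly bounded above. By Theorem 4.2 they converge in probability for all $s$ outside a discrete set. Hence every subsequence has a further subsequence that almost surely converges almost everywhere.

A locally upper bounded sequence of subharmonic functions either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\rm loc}$ [Hö, Theorem 4.1.9]. So the convergence holds in $L^1_{\rm loc}$, and we may take Laplacians. ∎

## 5 The Brown measure of $\sum_jA_j\otimes u_j$

Let $A_1,\dots,A_d\in S_1$ and $L=\sum_jA_j\otimes u_j$. The function $\log\Delta(1-zL)$ is subharmonic and rotation invariant. It vanishes near $0$, since all positive powers of $L$ have trace zero. Hence the function $\varphi$ in (1.2) is finite and convex, and (1.2) defines a measure $\nu$ on $\mathbb C\setminus\{0\}$. This is the Brown measure of $L$.

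**5.1 Theorem.** *Let $\nu_n$ be the counting measure of the non-zero eigenvalues of $\sum_jA_j\otimes U_j$, divided by $n$.*

*(a) $\nu_n\to\nu$ vaguely on $\mathbb C\setminus\{0\}$, in probability and in expectation.*

*(b) $\nu$ is the sum of an absolutely continuous measure and at most countably many uniform measures on circles centred at $0$.*

We need three lemmas. For tuples $P=(P_j)$ and $Q=(Q_j)$ of bounded self-adjoint operators, $t\in\mathbb R$ and $\eta\ge0$, put
$$
S_j=e^{2t}A_jP_jA_j^*,\quad R_j=e^{2t}A_j^*Q_jA_j,\quad\mathsf P=\eta+\sum_jS_j,\quad\mathsf Q=\eta+\sum_jR_j .
$$
We consider the equations
$$
P_j=\mathsf P\big(1+(\mathsf Q-R_j)\mathsf P\big)^{-1},\qquad Q_j=\mathsf Q\big(1+(\mathsf P-S_j)\mathsf Q\big)^{-1}.\tag{5.1}
$$
They are an operator-valued version of the cavity equations for non-Hermitian matrices on trees [RP]. Define
$$
\rho=\mathsf P(1+\mathsf{QP})^{-1},\qquad\sigma=\mathsf Q(1+\mathsf{PQ})^{-1},\qquad\theta=\sum_j\operatorname{Tr}(\rho R_j).
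$$
For a solution of (5.1), direct substitution gives
$$
\rho=P_j(1+R_jP_j)^{-1},\qquad\sigma=Q_j(1+S_jQ_j)^{-1}.\tag{5.2}
$$
Finally put $\varphi_\eta(t)=\frac12\Psi_\eta(1-e^tL)$. By (3.2) and rotation invariance these functions are convex, and they tend to $\varphi$ as $\eta\to0$. Hence $\varphi_\eta'(t)\to\varphi'(t)$ wherever $\varphi$ is differentiable.

**5.2 Lemma.** *Let $\eta>0$ and $X=1-e^tL$. There is a solution of (5.1) in positive operators for which*
$$
\rho=\eta(\mathrm{id}\otimes\tau)\big((X^*X+\eta^2)^{-1}\big),\quad\sigma=\eta(\mathrm{id}\otimes\tau)\big((XX^*+\eta^2)^{-1}\big),\quad\theta=\varphi_\eta'(t).
$$
*Moreover,*
$$
\operatorname{dist}(\theta,\mathbb Z)\le2e^{2t}\sum_j\operatorname{Tr}(\rho A_j^*\sigma A_j).\tag{5.3}
$$

*Proof.* Absorb $e^t$ into the $A_j$. We have
$$
\begin{pmatrix}X&\eta\\-\eta&X^*\end{pmatrix}^{-1}=\begin{pmatrix}(X^*X+\eta^2)^{-1}X^*&-\eta(X^*X+\eta^2)^{-1}\\ \eta(XX^*+\eta^2)^{-1}&X(X^*X+\eta^2)^{-1}\end{pmatrix}.\tag{5.4}
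$$
The matrix being inverted is a nearest neighbour operator on the tree with vertex set $\mathbb F_d$ and edges $\{w,x_jw\}$. Formula (5.4) also holds for the compression $X_T$ of $X$ to any subtree $T$.

Remove the edge $\{e,x_j\}$, and let $T\ni e$ and $T'\ni x_j$ be the two components. Let $P_j$ be the diagonal entry of $\eta(X_T^*X_T+\eta^2)^{-1}$ at $e$. Let $Q_j$ be the diagonal entry of $\eta(X_{T'}X_{T'}^*+\eta^2)^{-1}$ at $x_j$. By the Schur complement formula and translation invariance, the diagonal entry of (5.4) at any vertex is
$$
\begin{pmatrix}1&\mathsf P\\-\mathsf Q&1\end{pmatrix}^{-1}=\begin{pmatrix}1-\rho\mathsf Q&-\rho\\ \sigma&1-\sigma\mathsf P\end{pmatrix}.
$$
On $T$ the same computation omits $R_j$, and on $T'$ it omits $S_j$. This proves (5.1) and the formulas for $\rho$ and $\sigma$.

Since $dX/dt=X-1$,
$$
\varphi_\eta'(t)=\operatorname{Re}(\operatorname{Tr}\otimes\tau)\big((X^*X+\eta^2)^{-1}X^*(X-1)\big)=\operatorname{Tr}\big(\rho(\mathsf Q-\eta)\big)=\theta .
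$$

By (5.2), $\Theta_j=R_j^{1/2}\rho R_j^{1/2}$ satisfies $0\le\Theta_j\le1$, and $R_j-R_j\rho R_j=A_j^*\sigma A_j$. Thus
$$
\theta=\sum_j\operatorname{Tr}\Theta_j,\qquad\operatorname{Tr}(\Theta_j-\Theta_j^2)=\operatorname{Tr}(\rho A_j^*\sigma A_j).
$$
Now (5.3) follows from $\operatorname{dist}(y,\mathbb Z)\le2y(1-y)$ for $0\le y\le1$. ∎

**5.3 Lemma.** *Suppose that $(A_j)$ is irreducible and $\dim\mathcal H=\infty$. If $\varphi'(t)$ exists and is not an integer, then (5.1) with $\eta=0$ has a positive solution with $\theta=\varphi'(t)$.*

*Proof.* Absorb $e^t$ again, and put $A=\sum_jA_j$. It suffices to show that the solutions of Lemma 5.2 stay bounded as $\eta\to0$. Indeed, $S_j$ and $R_j$ then converge in $S_1$ along a subsequence, and by (5.1) $P_j$ and $Q_j$ converge in norm.

We first bound $\rho$ and $\sigma$ from below. Put
$$
b=\eta(X^*X+\eta^2)^{-1}1_{[0,\eta^{1/4}]}(|X|),
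$$
and define $b'$ in the same way from $X^*$. Since $X$ has Breuer index zero, $b$ and $b'$ have the same trace $m_\eta$. We have $\|\rho\|,\|\sigma\|\le m_\eta+\eta^{1/2}$. So (5.3) gives $m_\eta\ge c>0$ for small $\eta$.

The unit vectors $v=(b/m_\eta)^{1/2}$ and $w=(b'/m_\eta)^{1/2}$ in
$$
L^2(\mathcal N)=\mathcal H\otimes\big(\overline{\mathcal H}\otimes\ell^2(\mathbb F_d)\big)
$$
satisfy $\|Xv\|,\|X^*w\|\le\eta^{1/4}$. By (5.2),
$$
P_j\ge\rho\ge c\rho_v,\qquad Q_j\ge\sigma\ge c\rho_w .\tag{5.5}
$$

To apply Corollary 2.5, choose $|\omega|=1$ with $1-\omega A$ invertible, and realize $u_j$ as $\omega\lambda(x_{d+1}^{-1}x_j)$ in $L(\mathbb F_{d+1})$. Up to an invertible factor on the left, $X$ is then the pencil with coefficients $-\omega(1-\omega A)^{-1}A_j$ and $(1-\omega A)^{-1}$. This pencil is irreducible, because an invertible operator in $1+S_1$ has the same invariant subspaces as its inverse. The same reasoning applies to $X^*$. Hence, along a subsequence, $\rho_v$ and $\rho_w$ converge to injective operators.

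Suppose now that $p=\max_j\|P_j\|\to\infty$ along a sequence $\eta\to0$. We have
$$
0\le P_j\le\eta+\sum_iA_iP_iA_i^* .
$$
As the $A_i$ are compact, we may assume that $P_j/p\to\overline P_j$ in norm. The $\overline P_j$ are not all zero, and $\overline P_j\le\sum_iA_i\overline P_iA_i^*$.

By (5.1), $P_j^{-1}=\mathsf P^{-1}+\mathsf Q-R_j$. For $i\ne j$, (5.5) therefore gives
$$
c\,P_jA_i^*\rho_wA_iP_j\le P_jR_iP_j\le P_j .
$$
Divide by $p^2$ and pass to the limit. Since $\lim\rho_w$ is injective,
$$
A_i\overline P_j=0\qquad(i\ne j).\tag{5.6}
$$

Thus $\overline P=\sum_j\overline P_j$ satisfies $\overline P\le dA\overline PA^*$. So $\overline P^{1/2}=A\overline P^{1/2}T$ for some bounded $T$, and then $\overline P^{1/2}=A^k\overline P^{1/2}T^k$ for all $k$. It follows that the Riesz projection of $A$ for a sufficiently small disc about $0$ annihilates $\overline P^{1/2}$.

The range $\mathcal F$ of $\overline P$ is therefore finite dimensional. Since $\mathcal F\subset A\mathcal F$, we have $A\mathcal F=\mathcal F$. By (5.6),
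$$
A_i\mathcal F=A(\operatorname{ran}\overline P_i)\subset\mathcal F .
$$
This contradicts irreducibility. Interchanging $A_j$ and $A_j^*$ gives the bound on the $Q_j$. ∎

Call a subset of the $(t,\theta)$-plane *thin* if it is covered by countably many vertical lines and graphs of real analytic functions $\theta=h(t)$ on open intervals. The next proof is a Morse–Sard argument for analytic Fredholm maps, as in [FNSS].

**5.4 Lemma.** *Fix $\eta\ge0$, and assume that $\eta=0$ or $\dim\mathcal H<\infty$. Then the set of pairs $(t,\theta)$ arising from positive solutions of (5.1) is thin.*

*Proof.* Near a positive solution, the right side of (5.1) is a real analytic function of $t$ and of the self-adjoint tuples $P,Q$. It depends on $(P,Q)$ through the linear map
$$
(P,Q)\longmapsto(A_jP_jA_j^*,\ A_j^*Q_jA_j)_j ,
$$
which is compact from operator norm to trace norm. So (5.1) is an analytic Fredholm equation.

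By the Lyapunov–Schmidt reduction, its solution set is locally an analytic image of a finite dimensional real analytic set. Such a set is a countable union of connected analytic manifolds. The solutions lie in a separable space, so countably many such manifolds cover all the positive solutions.

Consider the Bethe functional
$$
\mathcal B=\log\det(1+\mathsf{PQ})-\sum_j\log\det(1+S_jQ_j).
$$
Its partial derivatives in $P_j$ and $Q_j$ are represented by
$$
e^{2t}A_j^*\big(\sigma-Q_j(1+S_jQ_j)^{-1}\big)A_j\quad\text{and}\quad e^{2t}A_j\big(\rho-P_j(1+R_jP_j)^{-1}\big)A_j^* .
$$
At a solution both vanish, by (5.2). Its partial derivative in $t$ is then
$$
2\sum_j\Big(\operatorname{Tr}(\sigma S_j)+\operatorname{Tr}(\rho R_j)-\operatorname{Tr}\big(S_jQ_j(1+S_jQ_j)^{-1}\big)\Big)=2\theta .
$$
Hence $d\mathcal B=2\theta\,dt$ on each of our manifolds.

Near a point where $dt\ne0$, this makes $\mathcal B$, and therefore $\theta$, an analytic function of $t$ alone. The set where $dt=0$ is analytic, so $t$ takes only countably many values on it. ∎

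*Proof of Theorem 5.1.* (a) Apply Theorem 4.3 to the coefficients $zA_j$, and replace $z$ by $1/z$. The determinant equals $1$ at $z=0$, and its logarithm is at most $n|z|\sum_j\|A_j\|_1$. By Jensen's formula, $\nu_n$ is bounded on compact sets by non-random constants. Thus the expectations converge as well.

(b) We must show that $\varphi''$ has no singular continuous part. On a half-line $t\le t_1$, Lemma 2.3 writes $\varphi$ as a finite sum over diagonal blocks. Each block is irreducible or satisfies $e^{t_1}\sum_j\|A_j\|<1$, and the blocks of the second kind contribute $0$. We may therefore assume that $(A_j)$ is irreducible.

Let $D_\varphi$ be the set where $\varphi$ is differentiable. Its complement is countable. We claim that the graph of $\varphi'$ over $D_\varphi$ is thin. If $\dim\mathcal H=\infty$, this follows from Lemmas 5.3 and 5.4, since the lines $\theta\in\mathbb Z$ form a thin set.

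If $\dim\mathcal H<\infty$, consider the set $\Sigma$ of triples $(e^t,\theta,\eta)$ arising from positive solutions of (5.1) with $\eta>0$. It is semialgebraic. By Lemma 5.4 its slices with $\eta$ fixed have dimension at most one, so $\dim\Sigma\le2$. The frontier $\overline\Sigma\setminus\Sigma$ has smaller dimension [BCR]. By Lemma 5.2 it contains $(e^t,\varphi'(t),0)$ for every $t\in D_\varphi$. A semialgebraic plane set of dimension at most one is thin, which proves the claim.

It follows that $\varphi'$ maps every Lebesgue null Borel set $B\subset D_\varphi$ to a Lebesgue null set. Since $\varphi''(B)$ is the Lebesgue measure of $\varphi'(B)$, the restriction of $\varphi''$ to $D_\varphi$ is absolutely continuous. ∎

## 6 Transfer operators and Selberg zeta functions

The operators $A_jf=e^{\beta\circ\gamma_j}f\circ\gamma_j$ in (1.1) have exponentially decaying singular values [BJ]. If $z_j$ is the fixed point of $\gamma_j$, the eigenvalues of $A_j$ are $e^{\beta(z_j)}\gamma_j'(z_j)^k$, $k\ge0$.

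**6.1 Theorem.** *Let $\mathcal L_n$ be given by (1.1) with independent Haar unitaries. There is a rotation invariant Radon measure $\nu$ on $\mathbb C\setminus\{0\}$, with bounded support, such that the following hold.*

*(a) For $f\in C_c(\mathbb C\setminus\{0\})$, with eigenvalues counted by algebraic multiplicity,*
$$
\frac1n\sum_{z\in\operatorname{Sp}(\mathcal L_n)}f(z)\longrightarrow\int f\,d\nu
$$
*in probability and in expectation.*

*(b) $\nu$ is absolutely continuous apart from at most countably many circles centred at $0$.*

*(c) If $\gamma_j'(z_j)\ne0$ for some $j$, then $\nu\{|z|>r\}\asymp\log(1/r)$ as $r\to0$.*

*Proof.* Parts (a) and (b) are Theorem 5.1. For (c), say $\gamma_1'(z_1)\neq0$. Replace $A_j$ by $\zeta A_j$ for $j\ge2$. The resulting function $\log\Delta$ is subharmonic and rotation invariant in $\zeta$, so its value at $\zeta=1$ is at least its value at $\zeta=0$. This gives, for large $t$,
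$$
\varphi(t)\ge\sum_{k\ge0}\log^+\big|e^{t+\beta(z_1)}\gamma_1'(z_1)^k\big|\ge ct^2 .
$$
In the other direction, the inequality $|\det(1+\sum_jT_j)|\le\prod_j\det(1+|T_j|)$ of [SS] and Theorem 4.2 give, for large $t$,
$$
\varphi(t)\le\sum_j\log\det(1+e^t|A_j|)\le Mt^2 .
$$
By convexity, $\varphi'(t-)\asymp t$. ∎

**6.2 Remark.** The circles in (b) cannot be omitted. Let $\Omega$ be the unit disc, $\beta=0$, $\gamma_1(z)=z/2$ and $\gamma_2(z)=z^2/2$. Then
$$
\mathcal L_n(z^k\xi)=2^{-k}z^kU_1\xi+2^{-k}z^{2k}U_2\xi,\qquad\xi\in\mathbb C^n .
$$
So $\mathcal L_n$ is block triangular, with diagonal blocks $U_1+U_2$ and $2^{-k}U_1$ for $k\ge1$. Each circle $|z|=2^{-k}$ with $k\geq1$ carries at least $n$ eigenvalues, for every choice of unitaries. In particular, the absolute continuity asserted in [Na, Conjecture 1.2] requires an additional hypothesis for permutation matrices too.

Finally, let $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ be a Schottky group with $r$ free generators. For a unitary representation $\varrho$ of $\Gamma$, the twisted Selberg zeta function is the entire continuation of
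$$
Z_\Gamma(s,\varrho)=\prod_{[\gamma]}\prod_{k\ge0}\det\big(1-\varrho(\gamma)e^{-(s+k)\ell(\gamma)}\big).
$$
Here $[\gamma]$ runs over the primitive conjugacy classes and $\ell(\gamma)$ is the translation length. One has
$$
Z_\Gamma(s,\varrho)=\det(1-\mathcal L_{s,\varrho}),\qquad\mathcal L_{s,\varrho}=\sum_aA_a(s)\otimes\varrho(a)^{-1},
$$
where $a$ runs over the generators and their inverses [GLZ, JNS]. The $A_a(s)$ are entire trace class valued functions that do not depend on $\varrho$. Apart from the topological zeros, the zeros of $Z_\Gamma(s,\varrho)$ are the resonances of the twisted Laplacian on $\Gamma\backslash\mathbb H^2$.

**6.3 Theorem.** *Let $\varrho_n:\Gamma\to U(n)$ send the generators to independent Haar unitaries. Then*
$$
\frac1n\sum_{Z_\Gamma(s,\varrho_n)=0}\delta_s\ \longrightarrow\ \frac1{2\pi}\nabla^2\log\Delta(1-\mathcal L_{s,\lambda})
$$
*vaguely on the whole complex plane, in probability.*

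*Proof.* The untwisted zeta function does not vanish for large $\operatorname{Re}s$, so Theorem 4.3 applies. ∎
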